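\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{A Simple Combinatorial Polynomial Algorithm\\ for the Linear Arrow-Debreu Market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan, Garg, and Mehlhorn showed that equilibrium prices of a linear Arrow-Debreu
market with $n$ agents and integer utilities of size at most $U$ can be found
combinatorially in time $O(n^7 \log^3 (nU))$. We give a short, self-contained proof,
which yields the slightly better bound $O(n^7 \log^2 (nU))$. Our algorithm computes
no maximum flows and no balanced flows, and it does not perturb the utilities. It
has one kind of phase, and every phase reduces the same potential function.
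\end{abstract}

\section{Introduction}\label{sec:intro}

In the exchange model of Walras~\cite{Walras}, agents sell the divisible goods they
own and use the proceeds to buy the bundles they like best. Prices are in
equilibrium if these purchases can be arranged so that demand matches supply for
every good. The model is called linear if the utility functions are.

Duan, Garg, and Mehlhorn~\cite{DGM} proved that a combinatorial algorithm finds exact
equilibrium prices of the linear model in time $O(n^7 \log^3(nU))$. We prove their
theorem with a much simpler algorithm and analysis. The assumptions and the machine
model are theirs, and the running time drops to $O(n^7\log^2(nU))$.

The precise setting is the following. There are $n$ agents and $n$ goods, and agent
$i$ owns the only unit of good $i$. A unit of good $j$ has utility
$u_{ij} \in \{0,1,\ldots,U\}$ for agent $i$. We disregard the trivial case $n = 1$.
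As in~\cite{DGM}, the market is \emph{irreducible}: every nonempty proper subset $P$
of the agents contains an agent $i$ with $u_{ij} > 0$ for some $j \notin P$. In
particular, every agent likes some good. At positive prices
$p = (p_1,\ldots,p_n)$, the \emph{bang per buck} of agent $i$ is
$\alpha_i = \max_j u_{ij}/p_j$. The prices are \emph{equilibrium prices} if there are
payments $f_{ij} \ge 0$ such that
\begin{itemize}
\item every agent spends its income: \quad $\sum_j f_{ij} = p_i$ for all $i$;
\item every good is exactly paid for: \quad $\sum_i f_{ij} = p_j$ for all $j$;
\item money goes to best goods only: \quad $f_{ij} > 0$ implies
$u_{ij}/p_j = \alpha_i$.
\end{itemize}
Agent $i$ then receives $f_{ij}/p_j$ units of good $j$.

Existence of equilibria was established by Arrow and Debreu~\cite{AD} for a general
class of markets and characterized by Gale~\cite{Gale} for linear ones. We do not
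use these results; for irreducible linear markets, existence follows from our
analysis. Eaves~\cite{Eaves} found a finite algorithm. Polynomial time was reached
by Jain~\cite{Jain} with the ellipsoid method, by Ye~\cite{Ye} with an interior point
method, and by Duan and Mehlhorn~\cite{DM} with a combinatorial method. Their
algorithm builds on the balanced flows of Devanur, Papadimitriou, Saberi, and
Vazirani~\cite{DPSV}, which are maximum flows minimizing the 2-norm of a surplus
vector. It looks for a gap in the sorted surpluses and raises the prices of the goods
demanded by the agents above the gap.

The bound of~\cite{DGM} comes from a refinement of this scheme. The proof
distinguishes five types of buyers, five events that end a phase, and three kinds of
phases, which are counted separately. It makes balanced flows cheap by a symbolic
perturbation of the utilities, keeps numbers short by a second perturbation, and
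takes the price bound and the final rounding from~\cite{DM}. Later algorithms also
rely on balanced flows. Chaudhury and Mehlhorn~\cite{CM} extend~\cite{DGM} to general
endowments, and Garg and V\'egh~\cite{GV} use a variant of~\cite{DM} inside a
strongly polynomial $O(n^{10}\log^2 n)$ algorithm. Closest to ours is the
ascending-price algorithm of Bei, Garg, and Hoefer~\cite{BGH} for markets with weak
gross substitutes. There the agents spend all their money and the surpluses are
attached to the goods. For linear utilities, that algorithm finds its price updates
by binary search with a demand oracle that minimizes the 2-norm of the surplus vector.

Three things make our proof short.
\begin{itemize}
\item A phase ends when a prescribed total amount of surplus has been withdrawn from
the goods whose prices rise. One scan over the agents finds this point, ties need no
attention, and nothing has to be balanced afterwards.
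\item A phase raises the prices of the $k$ goods whose surplus exceeds $1 - k/n$
times the largest surplus, for the least suitable $k$. With this threshold, one
inequality (Lemma~\ref{lem:norm}) covers all phases.
\item The state is a single payment matrix, and the prices are defined to be its row
sums. We keep numbers short by rounding the entries up after each phase.
\end{itemize}

Several ideas are borrowed. The 2-norm as a measure of progress is from~\cite{DPSV},
and cutting the sorted surpluses at a gap is from~\cite{DM}. That a factor of $n$ can
be saved because $k$ surpluses above the first gap agree up to a factor $1 + O(k/n)$
is the insight of~\cite{DGM}. The surpluses of goods, their boundedness, and the
monotonicity properties in Lemma~\ref{lem:transfer} appear in~\cite{BGH}. A potential
that divides a norm of the surplus by the geometric mean of the prices is used
in~\cite{GV}. Our last step, a walk to a vertex of a polytope, is a standard device
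of linear programming~\cite{Schrijver}. We use no lemma from any of these works.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:algo} presents the
algorithm. Section~\ref{sec:analysis} counts the phases, Section~\ref{sec:exact}
turns the result of the last phase into an exact equilibrium, and
Section~\ref{sec:time} adds up the cost.

\section{Preliminaries}\label{sec:prelim}

We write $\abs{v}$ for the 1-norm and $\norm{v}$ for the 2-norm of a vector $v$. A
\emph{payment matrix} is a nonnegative $n \times n$ matrix $f$. It determines the
\emph{prices} $p$, the \emph{excesses} $z$, and the \emph{surpluses} $r$ by
\[
p_i = \sum_j f_{ij}, \qquad z_j = \sum_i f_{ij} - p_j, \qquad r_j = \max(z_j,0).
\]
So agents spend their income by definition, and $z_j$ is the amount by which good $j$
is overpaid. Both $p$ and $z$ are linear in $f$, and
\begin{equation}\label{eq:walras}
\sum_j z_j = 0 .
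\end{equation}
Let $R = \max_j z_j$ be the largest surplus. Quantities that belong to matrices $f'$
and $f''$ carry the same primes.

For $0 < \rho \le 1$, we call $f$ \emph{$\rho$-tight} if its prices are positive and
$u_{ij}/p_j \ge \rho\, \alpha_i$ whenever $f_{ij} > 0$. An equilibrium is a $1$-tight
payment matrix with $z = 0$. We use the parameters
\[
\epsilon = (2nU)^{-2n}, \qquad \mu = \epsilon^3, \qquad
T = \lceil 8n^3 \ln (2/\epsilon^2) \rceil = O(n^4 \log (nU)).
\]
They are the target accuracy, the rounding unit, and the bound on the number of
phases. Since $n \ge 2$, we have $1/\epsilon \ge 16n^4 \ge 256$. Hence
$\ln(2/\epsilon^2) \le 1/\epsilon$, so $T \le 8n^3/\epsilon$ and
\begin{equation}\label{eq:drift}
T n \mu \le 8n^4 \epsilon^2 \le \epsilon .
\end{equation}

\section{The Algorithm}\label{sec:algo}

Figure~\ref{fig:algo} lists the algorithm. Part A raises prices until the surpluses
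are negligible compared with the sum of the prices. One execution of its loop is a
\emph{phase}. In this section we explain the steps of a phase; note that $R > 0$
when a phase starts. Part B is the subject of Section~\ref{sec:exact}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{tabbing}
\quad\=\qquad\=\kill
\textbf{Part A:} Let every agent $i$ pay $1$ for one good $j$ that maximizes $u_{ij}$;\\[0.3em]
\>\textbf{While} $R > \epsilon \abs{p}$\\[0.3em]
\>\>Find the least $k \ge 1$ such that the $(k+1)$-st largest excess is at most $(1 - k/n)R$;\\[0.3em]
\>\>Let $S$ be the set of the $k$ goods of largest excess, and let $\delta = R/(2n)$;\\[0.3em]
\>\>Find an admissible pair $(x,\lambda)$ with $W(x,\lambda) = \delta$ by Lemma~\ref{lem:scan};\\[0.3em]
\>\>Compute $f'$ by (\ref{eq:update});\\[0.3em]
\>\>Obtain $f''$ by rounding each entry of $f'$ up to a multiple of $\mu$, and replace $f$ by $f''$;\\[0.3em]
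\>\textbf{EndWhile}\\[0.3em]
\textbf{Part B:} Turn $f$ into an equilibrium as described in Section~\ref{sec:exact}.
\end{tabbing}
\end{minipage}}
\caption{The algorithm.}\label{fig:algo}
\end{figure}

The set $S$ consists of the goods whose prices will rise. We use $S$ also for the set
of their owners. Let $\theta = (1 - k/n)R$.

\begin{lemma}\label{lem:gap}
The index $k$ exists and is less than $n$. We have $r_j = z_j \ge \theta + 2\delta$
for $j \in S$, and $r_j \le \theta$ for $j \notin S$.
\end{lemma}
\begin{proof}
The smallest excess is negative by (\ref{eq:walras}), so $n-1$ satisfies the condition
on $k$. Thus $k < n$ and $\theta > 0$, and the claim for $j \notin S$ follows. The
$k$-th largest excess is at least $(1 - (k-1)/n)R = \theta + 2\delta$. This is clear
for $k = 1$ and follows from the minimality of $k$ otherwise.
\end{proof}

We will multiply the prices in $S$ by a factor $x \ge 1$. For an agent $i$, let
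$c_i$ be a good outside $S$ that maximizes $u_{ij}/p_j$, let $\beta_i$ be this maximum,
and let
\[
x_i = \alpha_i/\beta_i \in [1,\infty], \qquad m_i = \sum_{j \in S} f_{ij}.
\]
Thus $m_i$ is the money that $i$ spends on $S$, and $x_i$ is the factor at which
$c_i$ becomes a best good for $i$. The agent will redirect a fraction $\lambda_i$ of
this money to $c_i$. A pair $(x,\lambda)$ with $x \ge 1$ and $\lambda \in [0,1]^n$ is
\emph{admissible} if
\[
\lambda_i = 0 \ \text{ whenever } x < x_i
\qquad\text{and}\qquad
\lambda_i = 1 \ \text{ whenever } x > x_i .
\]
After redirecting, the agents in $S$ multiply all their payments by $x$. With
$s_i = x$ for $i \in S$ and $s_i = 1$ for $i \notin S$, the new matrix is
\begin{equation}\label{eq:update}
f'_{ij} = \begin{cases}
s_i (1 - \lambda_i) f_{ij} & \text{if $j \in S$},\\
s_i (f_{ij} + \lambda_i m_i) & \text{if $j = c_i$},\\
s_i f_{ij} & \text{otherwise}.
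\end{cases}
\end{equation}
Its row sums are $p'_i = s_i p_i$, as intended.

\begin{lemma}\label{lem:tight}
If $f$ is $\rho$-tight and $(x,\lambda)$ is admissible, then $f'$ is $\rho$-tight.
\end{lemma}
\begin{proof}
We have $\alpha'_i \le \max(\alpha_i/x, \beta_i) \le \alpha_i$. Let $f'_{ij} > 0$.
If $j \in S$, then $f_{ij} > 0$ and $\lambda_i < 1$. Hence $x \le x_i$ and
$u_{ij}/p'_j \ge \rho\,\alpha_i/x \ge \rho\,\alpha'_i$.
If $j \notin S$ and $f_{ij} > 0$, then
$u_{ij}/p'_j = u_{ij}/p_j \ge \rho\,\alpha_i \ge \rho\,\alpha'_i$.
If $j \notin S$ and $f_{ij} = 0$, then $j = c_i$ and $\lambda_i > 0$. Hence
$x \ge x_i$ and $u_{ij}/p'_j = \beta_i \ge \alpha'_i$.
\end{proof}

If all payments for goods in $S$ grew by the factor $x$, so would the excesses of
these goods. The payments fall short of this by the total amount
\[
W(x,\lambda) = \sum_i \bigl(x - s_i(1 - \lambda_i)\bigr) m_i .
\]
We view the update as withdrawing this amount from the excesses in $S$ and then
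handing it out again.

\begin{lemma}\label{lem:transfer}
For every admissible pair there are vectors $v, w \ge 0$ with $z' = z - w + v$ and
$\abs{v} = \abs{w} = W(x,\lambda)$, such that $w_j = 0$ for $j \notin S$ and
$v_j = (x-1) z_j$ for $j \in S$. In particular, $W(x,\lambda) \ge (x-1)R$.
\end{lemma}
\begin{proof}
For $j \in S$, let $w_j = \sum_i (x f_{ij} - f'_{ij}) \ge 0$. Then
$\abs{w} = W(x,\lambda)$, and $p'_j = x p_j$ gives
$z'_j = x z_j - w_j = z_j - w_j + v_j$. A good $j \notin S$ keeps its price and none
of the payments for it decreases, so $v_j = z'_j - z_j$ is nonnegative. Since $z$ and
$z'$ both sum to zero, $\abs{v} = \abs{w}$. Finally, $S$ contains a good $j$ of excess
$R$, and $\abs{v} \ge v_j = (x-1)R$.
\end{proof}

The algorithm withdraws exactly $\delta$, which is half the gap guaranteed by
Lemma~\ref{lem:gap}.

\begin{lemma}\label{lem:scan}
An admissible pair with $W(x,\lambda) = \delta$ exists and can be found with $O(n^2)$
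arithmetic operations. It satisfies $x \le 1 + 1/(2n)$.
\end{lemma}
\begin{proof}
Start from $x = 1$ and $\lambda = 0$, where $W = 0$. Scan the agents with finite $x_i$
in nondecreasing order of $x_i$, breaking ties arbitrarily. For agent $i$, first
increase $x$ to $x_i$ and then increase $\lambda_i$ from $0$ to $1$. After the scan,
let $x$ grow without bound. This describes a path of admissible pairs with at most
$2n+1$ segments. On each segment only one variable changes, and $W$ is an affine
function of it. Since $W$ is continuous and at least $(x-1)R$, it takes the value
$\delta$, and there $x - 1 \le \delta/R = 1/(2n)$. We find the first segment on which
this happens with $O(n)$ operations per segment and solve one linear equation.
Computing all $c_i$, $x_i$, and $m_i$ and sorting takes $O(n^2)$ operations.
\end{proof}

\section{The Analysis}\label{sec:analysis}

We show that Part A ends within $T$ phases. We first check that rounding does no harm
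during that time and then exhibit a potential that decreases in every phase.

\subsection{The Invariants.}

Rounding leaves zero entries at zero and increases each row sum and each column sum
by an amount in $[0,n\mu]$. Therefore
\begin{equation}\label{eq:round}
p'_j \le p''_j \le p'_j + n\mu \qquad\text{and}\qquad \abs{z''_j - z'_j} \le n\mu
\qquad\text{for all $j$}.
\end{equation}
Prices start at one and never decrease.

\begin{lemma}\label{lem:invariants}
After $h \le T$ phases, $f$ is $(1-\epsilon)$-tight and $R \le 2n$.
\end{lemma}
\begin{proof}
We show by induction that $f$ is $(1 - hn\mu)$-tight and that all excesses are at least
$-1 - hn\mu$. The lemma then follows from (\ref{eq:drift}) and (\ref{eq:walras}).
Both statements hold for $h = 0$.

If $f$ is $\rho$-tight, then so is $f'$. By (\ref{eq:round}),
$p''_j \le (1 + n\mu)p'_j$ and $\alpha''_i \le \alpha'_i$, and hence $f''$ is
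$(\rho - n\mu)$-tight. By Lemmas~\ref{lem:gap} and~\ref{lem:transfer},
$z'_j \ge z_j - \delta > 0$ for $j \in S$ and $z'_j \ge z_j$ for $j \notin S$. Rounding
lowers an excess by at most $n\mu$.
\end{proof}

\subsection{The Norm of the Surplus Vector.}

The next lemma is the core of the proof. Moving $\delta$ across the gap reduces the
norm by a fraction of order $1/n^3$. The only loss comes from money that is handed
back to goods in $S$. It is small because their surpluses are close to $\theta$.

\begin{lemma}\label{lem:norm}
In every phase,
\[
\norm{r'} \le \Bigl(1 + \frac{k}{n}(x-1) - \frac{1}{4n^3}\Bigr) \norm{r}.
\]
\end{lemma}
\begin{proof}
Let $v$ and $w$ be as in Lemma~\ref{lem:transfer}. They are nonnegative with
$\abs{v} = \abs{w} = \delta$, so
$\norm{v - w}^2 \le \norm{v}^2 + \norm{w}^2 \le 2\delta^2$ and
$\sum_j \theta (v_j - w_j) = 0$. From $z'_j \le r_j + v_j - w_j$ we get
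$0 \le r'_j \le \abs{r_j + v_j - w_j}$. Hence
\[
\norm{r'}^2 \le \norm{r + v - w}^2
\le \norm{r}^2 + 2 \sum_j (r_j - \theta) v_j - 2 \sum_j (r_j - \theta) w_j + 2\delta^2 .
\]
In the first sum, the terms with $j \notin S$ are nonpositive by Lemma~\ref{lem:gap}.
For $j \in S$ we have $v_j = (x-1) r_j$, and $r_j - \theta \le (k/n) r_j$ because
$\theta \ge (1 - k/n) r_j$. So the first sum is at most $(k/n)(x-1)\norm{r}^2$. The
second sum is at least $2\delta^2$, since $w$ vanishes outside $S$ and
$r_j - \theta \ge 2\delta$ on $S$. As
$2\delta^2 = R^2/(2n^2) \ge \norm{r}^2/(2n^3)$, we obtain
\[
\norm{r'}^2 \le \Bigl(1 + \frac{2k}{n}(x-1)\Bigr)\norm{r}^2 - 2\delta^2
\le \Bigl(1 + \frac{2k}{n}(x-1) - \frac{1}{2n^3}\Bigr)\norm{r}^2 .
\]
Now take square roots and use $\sqrt{1 + 2a} \le 1 + a$.
\end{proof}

\subsection{The Number of Phases.}

Let $G = (\prod_j p_j)^{1/n}$ be the geometric mean of the prices. A phase multiplies
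$G$ by at least $x^{k/n}$, and this pays for the loss in Lemma~\ref{lem:norm}. Our
potential is
\[
\Phi = \norm{r}/G^2 .
\]

\begin{lemma}\label{lem:potential}
In every phase, $\Phi'' \le e^{-1/(8n^3)}\, \Phi$.
\end{lemma}
\begin{proof}
When the phase starts, $\norm{r} \ge R > \epsilon\abs{p} \ge n\epsilon$. By
(\ref{eq:round}),
\[
\norm{r''} - \norm{r'} \le n^{3/2}\mu \le \sqrt{n}\,\epsilon^2 \norm{r}
\le \norm{r}/(8n^3).
\]
We combine this with Lemma~\ref{lem:norm}, with $1 + a \le e^a$, and with
$x - 1 \le 2\ln x$, which holds for $1 \le x \le 2$. The result is
\[
\norm{r''} \le \Bigl(1 + \frac{k}{n}(x-1) - \frac{1}{8n^3}\Bigr)\norm{r}
\le x^{2k/n} e^{-1/(8n^3)} \norm{r}.
\]
Dividing by $(G'')^2 \ge x^{2k/n} G^2$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:phases}
Part A ends after at most $T$ phases. Its final matrix is $(1-\epsilon)$-tight and
satisfies $z_j \le \epsilon\abs{p}$ for all $j$.
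\end{lemma}
\begin{proof}
Initially $G = 1$ and $\norm{r} \le \abs{r} \le n$. If $T$ phases are executed, then
afterwards $\Phi \le n e^{-T/(8n^3)} \le n\epsilon^2/2$. Suppose the loop condition
still holds at this point. Since $\abs{p} \ge nG$, Lemma~\ref{lem:invariants} gives
$2n \ge R > \epsilon n G$. Thus $G < 2/\epsilon$ and
$\Phi \ge R/G^2 > \epsilon n/G > n\epsilon^2/2$, a contradiction. The second statement
follows from Lemma~\ref{lem:invariants} and the stopping condition.
\end{proof}

\section{The Extraction of an Equilibrium}\label{sec:exact}

Let $f$ be the final matrix of Part A. We regard its positive entries as the edges of
a bipartite graph between agents and goods. While this graph has a cycle, we
alternately increase and decrease the entries along the cycle by a common amount until
one of them becomes zero. This changes neither $p$ nor $z$ and creates no new edge, so
the properties in Lemma~\ref{lem:phases} persist. After at most $n^2$ such steps, the
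edges form a forest $F$, and hence there are at most $2n-1$ of them.

We look for an equilibrium among the matrices $g$ that vanish outside $F$. Write
$p(g)$ and $z(g)$ for the prices and excesses of $g$. Let $Q$ be the polytope in the at
most $2n$ variables $(g_{ij})_{(i,j) \in F}$ and $t$ that is given by
\begin{align}
& g \ge 0, \qquad \sum_{(i,j) \in F} g_{ij} = 1, \qquad 0 \le t \le 1, \notag\\
& z_j(g) \le t && \text{for all $j$}, \label{eq:clear}\\
& u_{i\ell}\, p_j(g) - u_{ij}\, p_\ell(g) \le t
   && \text{for all $(i,j) \in F$ and all $\ell$}. \label{eq:best}
\end{align}

\begin{lemma}\label{lem:zero}
If $(g,0) \in Q$, then $g$ is an equilibrium.
\end{lemma}
\begin{proof}
By (\ref{eq:clear}) and (\ref{eq:walras}), $z(g) = 0$. The set
$P = \{ i : p_i(g) > 0 \}$ is nonempty, since the prices sum to one. Let $i \in P$ and
choose $j$ with $g_{ij} > 0$. Then $p_j(g) \ge g_{ij} > 0$ because $z_j(g) = 0$. If
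$u_{i\ell} > 0$, then (\ref{eq:best}) gives
$u_{ij}\, p_\ell(g) \ge u_{i\ell}\, p_j(g) > 0$, and so $\ell \in P$. By
irreducibility, $P$ contains all agents. With all prices positive, (\ref{eq:best}) says
that $g$ is $1$-tight.
\end{proof}

\begin{lemma}\label{lem:vertex}
The point $(f/\abs{p},\, \epsilon U)$ lies in $Q$. Every vertex of $Q$ with
$t \le \epsilon U$ has $t = 0$.
\end{lemma}
\begin{proof}
For $g = f/\abs{p}$, Lemma~\ref{lem:phases} gives $z_j(g) \le \epsilon$ and
$u_{ij}\, p_\ell(g) \ge (1 - \epsilon) u_{i\ell}\, p_j(g)$ for $(i,j) \in F$. So the
left side of (\ref{eq:best}) is at most
$\epsilon\, u_{i\ell}\, p_j(g) \le \epsilon U \le 1$. This proves the first claim.

The constraints of $Q$ have integer coefficients and constant terms. The coefficients
of $t$ are $0$ or $\pm 1$, and all others are at most $U$ in absolute value. So every
minor of the constraint matrix is at most $H = (2n)!\,U^{2n-1}$ in absolute value. By
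Cramer's rule, a vertex has $t = 0$ or $t \ge 1/H$. Since
$H < (2n)^{2n} U^{2n-1} = 1/(\epsilon U)$, the second claim follows.
\end{proof}

It remains to walk from $(f/\abs{p},\epsilon U)$ to a vertex without increasing $t$.
Call a constraint \emph{active} if it holds with equality at the current point. If the
point is not a vertex, there is a direction $d \ne 0$ orthogonal to the coefficient
vectors of all active constraints. We choose the sign of $d$ so that its $t$-coordinate
is nonpositive, and move along $d$ as far as the bounded set $Q$ permits. The active
constraints stay active. The constraint that stops the move is not orthogonal to $d$,
so the rank of the active constraints grows. After at most $2n$ moves we are at a
vertex. By Lemmas~\ref{lem:vertex} and~\ref{lem:zero}, it is an equilibrium.

\section{The Running Time}\label{sec:time}

As in~\cite{DGM}, we measure time on a RAM with logarithmic word length and charge
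$O(L)$ time for an arithmetic operation on $L$-bit integers. We need one standard
fact~\cite{Edmonds}: Gaussian elimination on an integer matrix with $a$ rows and $b$
columns can be done with $O(ab^2)$ integer operations so that all entries stored are,
up to sign, minors of the matrix. If the matrix is nonzero and has rank less than $b$,
this yields a nonzero kernel vector whose entries are zero or, up to sign, minors.

\begin{theorem}\label{thm:main}
For an irreducible linear Arrow-Debreu market with $n$ agents and utilities in
$\{0,\ldots,U\}$, the algorithm of Figure~\ref{fig:algo} finds exact equilibrium prices
and payments. It performs $O(n^6 \log (nU))$ arithmetic operations on integers with
$O(n \log (nU))$ bits and hence takes time $O(n^7 \log^2 (nU))$.
\end{theorem}
\begin{proof}
Correctness was shown in Sections~\ref{sec:analysis} and~\ref{sec:exact}. Let
$L = \lceil \log_2 (1/\epsilon) \rceil = O(n \log (nU))$.

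Part A has $O(n^4 \log (nU))$ phases of $O(n^2)$ operations each. When a phase starts,
$\abs{p} < R/\epsilon \le 2n/\epsilon$, and the phase at most doubles $\abs{p}$. So the
entries of $f/\mu$ are always integers with $O(L)$ bits. The numbers $\delta$, $m_i$,
and the finite $x_i$ are then fractions with $O(L)$ bits. On a segment of the path in
Lemma~\ref{lem:scan}, every fixed $\lambda_i$ is $0$ or $1$, and $x$, if fixed, is one
of the $x_i$. Hence the coefficients of $W$ on the segment, the resulting pair
$(x,\lambda)$, and the entries of $f'$ are fractions with $O(L)$ bits as well.

In Part B, removing the cycles takes $O(n^4)$ operations and keeps $f/\mu$ integral.
The polytope $Q$ has $O(n^2)$ constraints. In each move, Gaussian elimination finds an
integral direction $d$ with entries at most $H$ in absolute value, using $O(n^4)$
operations on $O(L)$-bit integers. We keep the coordinates of the current point, which
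lie in $[0,1]$, over a common denominator. It has $O(L)$ bits at first. A move
multiplies it by $\abs{a \cdot d} \le 2nUH$, where $a$ is the coefficient vector of the
stopping constraint. So all numerators and denominators have $O(nL)$ bits. Finding the
stopping constraint, the new point, and its active constraints takes $O(n^3)$
additions, multiplications, and comparisons of such numbers. By the school method, each
of them costs $O(n^2)$ operations on $O(L)$-bit integers. The at most $2n$ moves
therefore take $O(n^6)$ operations in total.
\end{proof}

\end{document}
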